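\documentclass[11pt,letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Bad}{\operatorname{Bad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}
\title{A short proof of the cospectral radius criterion for coamenability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hayes characterized coamenability of an inclusion $\cS\leq\cR$ of discrete, probability measure-preserving equivalence relations in terms of von Neumann algebras, almost invariant vectors, cospectral radii, and almost invariant fields of unit vectors. We give a short proof of his theorem, with no ergodicity assumption. It consists of a Green function estimate, an exhaustion argument, and a trace computation. It needs no Hahn--Banach separation, no uniqueness theorem for invariant means, and no direct integral theory.
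\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to prove, by elementary means, that the natural definitions of coamenability for an inclusion of orbit equivalence relations agree. Let $(X,\mu)$ be a standard probability space. A Borel equivalence relation $\cR\subseteq X\times X$ is
\begin{itemize}
\item \emph{discrete} if its classes $[x]_{\cR}$ are countable,
\item \emph{probability measure-preserving} if $\mu$ is invariant under the \emph{full group} $[\cR]$, the group of Borel bijections $\gamma$ of $X$ with $\gamma x\in[x]_{\cR}$ for all $x$, taken modulo null sets.
\end{itemize}
A countable subgroup $\Gamma\leq[\cR]$ \emph{generates} $\cR$ if $\Gamma x=[x]_{\cR}$ almost everywhere. A countably supported $\nu\in\Prob([\cR])$ generates $\cR$ if the group $\ip{\supp(\nu)}$ does.

For countable groups $\Lambda\leq\Gamma$ the situation is classical, going back to Kesten \cite{Kesten} and Eymard \cite{Eymard}. An invariant mean on $\Gamma/\Lambda$ exists exactly when $\ell^{2}(\Gamma/\Lambda)$ has almost invariant vectors, and exactly when the probability that a symmetric generating random walk lies in $\Lambda$ at time $2n$ does not decay exponentially. Popa \cite{Popa} introduced the corresponding notion for von Neumann algebras (see also \cite{MP}), which we recall in Section \ref{sec:vna}.

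For a subrelation $\cS\leq\cR$, the coset space is replaced by
\[Y=\cR/\cS=\{(x,c):x\in X,\ c\in[x]_{\cR}/\cS\},\]
where $[x]_{\cR}/\cS$ is the set of $\cS$-classes inside $[x]_{\cR}$. Integrating counting measure on the fibers against $\mu$ gives a measure $\mu_{Y}$. The full group acts by $\gamma(x,c)=(\gamma x,c)$, and we write $\lambda(\gamma)\xi=\xi\circ\gamma^{-1}$ for functions $\xi$ on $Y$. If $E\subseteq X$ is $\cR$-invariant, then $Y_{E}=\{(x,c)\in Y:x\in E\}$ is $[\cR]$-invariant, and $\lambda_{E}$ denotes the resulting unitary representation on $L^{2}(Y_{E})$. A vector $\xi\in L^{2}(Y)$ has fibers $\xi_{x}=\xi(x,\cdot)\in\ell^{2}([x]_{\cR}/\cS)$. We call $\xi$ a \emph{unit field} if $\|\xi_{x}\|=1$ almost everywhere. Finally, a symmetric, countably supported $\nu\in\Prob([\cR])$ has the \emph{cospectral radius} of Ab\'ert--Fraczyk--Hayes \cite{AFH},
\[\rho^{\cS}_{\nu}(x)=\limsup_{n\to\infty}p_{2n}(x)^{1/2n},\qquad\text{where }p_{n}(x)=\nu^{*n}(\{\gamma:\gamma x\in[x]_{\cS}\}).\]
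They show that for generating $\nu$ this is almost surely a limit, but we will not need that fact.

\begin{thm}[Hayes \cite{Hayes}]\label{thm:main}
For an inclusion $\cS\leq\cR$ of discrete, probability measure-preserving equivalence relations on $(X,\mu)$, the following conditions are equivalent.
\begin{enumerate}[(i)]
\item\label{i:vna} $L(\cS)$ is coamenable in $L(\cR)$.
\item\label{i:aiv} For every $\cR$-invariant set $E$ of positive measure, $\lambda_{E}$ has almost invariant vectors.
\item\label{i:rho} For every such $E$, and every symmetric, countably supported $\nu\in\Prob([\cR])$ generating $\cR$, we have $\|\rho^{\cS}_{\nu}1_{E}\|_{\infty}=1$.
\item\label{i:ptwise} There are unit fields $\xi^{(n)}$ such that $\|\xi^{(n)}_{y}-\xi^{(n)}_{x}\|\to0$ for almost every $x$ and all $y\in[x]_{\cR}$.
\item\label{i:group} There are unit fields $\xi^{(n)}$ and a countable $\Gamma\leq[\cR]$ generating $\cR$ such that $\|\lambda(\gamma)\xi^{(n)}-\xi^{(n)}\|_{2}\to0$ for all $\gamma\in\Gamma$.
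\end{enumerate}
\end{thm}

When $\cR$ is ergodic only $E=X$ occurs, and this is \cite[Theorem 1.1]{Hayes}. The nonergodic version \cite[Theorems 3.5 and 6.11]{Hayes} lists some further conditions, all of which we recover in Corollary \ref{cor:more}.

The main difficulty is that an almost invariant vector may be concentrated over a tiny subset of $X$, whereas a unit field is spread evenly over $X$. The proof in \cite{Hayes} first builds an invariant mean by compactness. It identifies the restriction of this mean to $L^{\infty}(X)$ by a uniqueness result taken from \cite[Lemma 4.2]{HV}, and then returns to functions by Hahn--Banach separation and a perturbation. Condition (\ref{i:rho}) is reached through the theorem of \cite{AFH} that $\|\rho^{\cS}_{\nu}\|_{\infty}$ is the norm of a Markov operator. Condition (\ref{i:vna}) is reached by using direct integrals to identify the basic construction with the von Neumann algebra of a relation on $Y$. We know of no other proof. The later Kesten criterion for groupoids \cite{CDFK} also goes through compactness and uniqueness of means.

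We instead prove the single cycle
\[\text{(\ref{i:vna})}\Rightarrow\text{(\ref{i:rho})}\Rightarrow\text{(\ref{i:aiv})}\Rightarrow\text{(\ref{i:ptwise})}\Rightarrow\text{(\ref{i:group})}\Rightarrow\text{(\ref{i:vna})}.\]
Two of these implications are routine. The other three go as follows.

For (\ref{i:vna})$\Rightarrow$(\ref{i:rho}), exponential decay of the return probabilities gives a Green function $G$ for which the ratios $G\circ\gamma/G$ have average at most $r<1$. Since $t+t^{-1}\geq2$, this is incompatible with an invariant mean. The argument works directly with the pointwise cospectral radius. For groups, a related link between amenability and positive superharmonic functions is due to Northshield \cite{Northshield}.

For (\ref{i:aiv})$\Rightarrow$(\ref{i:ptwise}), we normalize an almost invariant vector over a level set of its fiberwise norm, in the manner of Namioka \cite{Namioka} and Connes \cite{Connes}, and then exhaust $X$ by such pieces. The scheme is that of Connes--Feldman--Weiss \cite{CFW}; see also \cite{Kaimanovich,Elek}, and \cite{Marrakchi} for maximality arguments in general. Pichot \cite{Pichot} used the methods of \cite{CFW}, together with representations of relations, to give spectral characterizations of amenability, strong ergodicity and property (T). Hayes points out that the classical route through hyperfiniteness is not available for inclusions. Our observation is that the exhaustion still works for inclusions if one glues unit fields rather than finite subrelations.

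For (\ref{i:group})$\Rightarrow$(\ref{i:vna}), we use the functions $|\xi^{(n)}|^{2}$ as densities with respect to the trace of the basic construction. This is modeled on the group case \cite{MP}. The relation between functions on $Y$ and conjugates of the Jones projection is sketched in a remark in \cite[Section 3]{AFH}.

Apart from basic measure theory and operator algebra, we quote two standard results: the Feldman--Moore theorem, and the existence of the trace on the basic construction.

\subsection{Remark on conventions}
As in \cite[Section 2.3 and Theorem 3.5]{Hayes}, cospectral radii are considered only for symmetric $\nu$. A representation of $[\cR]$ \emph{has almost invariant vectors} if, for each finite $F\subseteq[\cR]$ and $\delta>0$, some unit vector is moved by at most $\delta$ by every element of $F$. Asking instead for one sequence which works for all of $[\cR]$ gives the same theorem, as the proof of (\ref{i:ptwise})$\Rightarrow$(\ref{i:group}) shows.

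\subsection{Organization of the paper}
Section \ref{sec:prelim} fixes notation. Section \ref{sec:rho} treats the cospectral radius, Section \ref{sec:fields} contains the exhaustion argument, and Section \ref{sec:vna} treats von Neumann algebras. These three sections are independent of each other, and Section \ref{sec:proof} puts them together.

\tableofcontents

\section{Preliminaries}\label{sec:prelim}

\subsection{Notational conventions}
The inclusion $\cS\leq\cR$ is fixed throughout. The Feldman--Moore theorem \cite[Part I, Theorem 1]{FM} says that a discrete Borel equivalence relation on a standard Borel space is the orbit relation of a countable group of Borel bijections. In particular, the saturation of a null set is null. When working with a countable generating subgroup of $[\cR]$, we may therefore discard an invariant null set and assume that it acts by Borel bijections whose orbits are exactly the $\cR$-classes. All sets and functions are taken to be Borel.

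We regard functions on $X$ as functions on $Y$ which do not depend on $c$. A \emph{mean} is a positive linear functional $m$ on $L^{\infty}(Y)$ with $m(1)=1$. It is \emph{invariant} if $m(f\circ\gamma)=m(f)$ for all $f$ and all $\gamma\in[\cR]$. For unit vectors $\xi,\eta$ in any $L^{2}$-space, Cauchy--Schwarz gives
\begin{equation}\label{eq:square}
\big\||\xi|^{2}-|\eta|^{2}\big\|_{1}\leq2\|\xi-\eta\|_{2}.
\end{equation}

\subsection{The space $\cR/\cS$}
A function $f$ on $Y$ is Borel if $(x,y)\mapsto f(x,[y]_{\cS})$ is Borel on $\cR$. The role of the trivial coset is played by
\[D=\{(x,[x]_{\cS}):x\in X\}.\]
A translate $\gamma D$ meets the fiber over $x$ in the single point $(x,[\gamma^{-1}x]_{\cS})$. If $\Gamma=\{\gamma_{1},\gamma_{2},\dots\}$ generates $\cR$, then the sets $\gamma_{k}D$ cover $Y$. Assigning each point to the first of these sets containing it, we can write any $f\colon Y\to[0,\infty)$ as
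\begin{equation}\label{eq:sheets}
f=\sum_{k}a_{k}1_{\gamma_{k}D},\qquad a_{k}\colon X\to[0,\sup f].
\end{equation}
The fiber sum $(\Sigma f)(x)=\sum_{c}f(x,c)$ equals $\sum_{k}a_{k}(x)$, so it is Borel, and by definition $\int f\,d\mu_{Y}=\int\Sigma f\,d\mu$. Since $\Sigma(f\circ\gamma)=(\Sigma f)\circ\gamma$, the measure $\mu_{Y}$ is $[\cR]$-invariant.

For $\xi\in L^{2}(Y)$ and $(x,y)\in\cR$, the vectors $\xi_{x}$ and $\xi_{y}$ lie in the same Hilbert space. The function $\|\xi_{x}-\xi_{y}\|^{2}$ is Borel on $\cR$, being a fiber sum on the graph of each $\gamma_{k}$, and
\begin{equation}\label{eq:fiber}
\|\lambda(\gamma)\xi-\xi\|_{2}^{2}=\int_{X}\|\xi_{\gamma x}-\xi_{x}\|^{2}\,d\mu(x)\qquad\text{for }\gamma\in[\cR].
\end{equation}

\section{Invariant means and cospectral radius}\label{sec:rho}

In this section $\nu\in\Prob([\cR])$ is symmetric and countably supported, and $E$ is an $\cR$-invariant set of positive measure. For $f$ nonnegative or square integrable on $Y$, put $Pf=\sum_{\gamma}\nu(\gamma)f\circ\gamma$. Then
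\[p_{n}(x)=(P^{n}1_{D})(x,[x]_{\cS}).\]
By symmetry, $P$ acts on $L^{2}(Y_{E})$ as the contraction $\lambda_{E}(\nu)=\sum_{\gamma}\nu(\gamma)\lambda_{E}(\gamma)$.

\begin{prop}\label{prop:green}
If $\nu$ generates $\cR$ and there is an invariant mean $m$ with $m(1_{E})>0$, then $\|\rho^{\cS}_{\nu}1_{E}\|_{\infty}=1$.
\end{prop}

\begin{proof}
Suppose not, and choose $r$ with $\|\rho^{\cS}_{\nu}1_{E}\|_{\infty}^{2}<r<1$. Let $\sigma=\nu*\nu$, which is symmetric, and define $G\colon Y\to[0,\infty]$ by $G=\sum_{n\geq0}r^{-n}P^{2n}1_{D}$. Then
\begin{equation}\label{eq:super}
\sum_{\gamma}\sigma(\gamma)\,G\circ\gamma=P^{2}G\leq rG.
\end{equation}
Looking at the terms for $\gamma$ and $\gamma^{-1}$, we get
\begin{equation}\label{eq:harnack}
\sigma(\gamma)G\leq G\circ\gamma\leq\sigma(\gamma)^{-1}G\qquad\text{for }\gamma\in\supp(\sigma).
\end{equation}
So $W=\{0<G<\infty\}$ is invariant under $\Gamma_{0}=\ip{\supp(\sigma)}$. By the root test, $G(x,[x]_{\cS})=\sum_{n}r^{-n}p_{2n}(x)$ lies in $[1,\infty)$ for almost every $x\in E$. Thus $W$ contains $D\cap Y_{E}$ modulo null sets. For any $s\in\supp(\nu)$ we have $\ip{\supp(\nu)}=\Gamma_{0}\cup s\Gamma_{0}$, and this group generates $\cR$. Hence $W\cup sW$ contains $Y_{E}$ modulo null sets, and $m(1_{W})\geq m(1_{E})/2>0$.

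For $\gamma\in\supp(\sigma)$, let $q_{\gamma}=(G\circ\gamma)/G$ on $W$ and $q_{\gamma}=0$ elsewhere. This is bounded, by (\ref{eq:harnack}). On $W$ we have $q_{\gamma^{-1}}\circ\gamma=1/q_{\gamma}$, so
\[m(q_{\gamma})+m(q_{\gamma^{-1}})=m(q_{\gamma}+q_{\gamma^{-1}}\circ\gamma)\geq2m(1_{W}).\]
For every finite symmetric $F\subseteq\supp(\sigma)$, this and (\ref{eq:super}) give
\[\sigma(F)\,m(1_{W})\leq m\Big(\sum_{\gamma\in F}\sigma(\gamma)q_{\gamma}\Big)\leq r\,m(1_{W}).\]
Choosing $F$ with $\sigma(F)>r$ gives a contradiction.
\end{proof}

The passage from cospectral radius to almost invariant vectors is standard.

\begin{prop}\label{prop:kesten}
We have $\|\rho^{\cS}_{\nu}1_{E}\|_{\infty}\leq\|\lambda_{E}(\nu)\|$. If $\|\lambda_{E}(\nu)\|=1$ and $\id\in\supp(\nu)$, then there are unit vectors $\xi^{(n)}\in L^{2}(Y_{E})$ with $\|\lambda(\gamma)\xi^{(n)}-\xi^{(n)}\|_{2}\to0$ for all $\gamma\in\supp(\nu)$.
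\end{prop}

\begin{proof}
With $\zeta=1_{D\cap Y_{E}}$ we have $\int_{E}p_{2n}\,d\mu=\ip{P^{2n}\zeta,\zeta}\leq\|\lambda_{E}(\nu)\|^{2n}$. So for $r>\|\lambda_{E}(\nu)\|$, the series $\sum_{n}r^{-2n}p_{2n}$ is integrable on $E$. It follows that $\rho^{\cS}_{\nu}\leq r$ almost everywhere on $E$, which proves the inequality. For the second claim, every unit vector $\xi$ satisfies
\[\sum_{\gamma,\gamma'}\nu(\gamma)\nu(\gamma')\|\lambda(\gamma)\xi-\lambda(\gamma')\xi\|_{2}^{2}=2-2\|P\xi\|_{2}^{2}.\]
Take unit vectors $\xi^{(n)}\in L^{2}(Y_{E})$ with $\|P\xi^{(n)}\|_{2}\to1$, and consider the terms with $\gamma'=\id$.
\end{proof}

\section{From almost invariant vectors to unit fields}\label{sec:fields}

We start with a standard covering fact. It will force suitable almost invariant vectors to have a definite amount of mass over a prescribed set.

\begin{lem}\label{lem:cover}
If $\mu(B)>0$, there are $\theta_{1},\dots,\theta_{k}\in[\cR]$ such that $\bigcup_{j}\theta_{j}B$ contains an $\cR$-invariant set of positive measure.
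\end{lem}

\begin{proof}
Let $U\subseteq X$, and enumerate a generating group as $\gamma_{1},\gamma_{2},\dots$. At step $j$, match $x\in U$ with $\gamma_{j}x$ whenever $\gamma_{j}x\notin U$ and neither point was matched at an earlier step. Let $\theta\in[\cR]$ exchange matched points and fix all others. If $x\in U$ is never matched, then every point of $[x]_{\cR}\setminus U$ is matched, so $[x]_{\cR}\subseteq U\cup\theta U$. Therefore either $U\cup\theta U$ contains an invariant set of positive measure, or almost every point of $U$ is matched and $\mu(U\cup\theta U)=2\mu(U)$. Start with $U=B$ and repeatedly replace $U$ by $U\cup\theta U$. The measure can double only finitely many times.
\end{proof}

Fix a countable $\Gamma\leq[\cR]$ generating $\cR$, and a probability measure $\nu$ on $\Gamma$ with full support. Let $\kappa\in\Prob(\cR)$ be the law of $(x,\gamma x)$, where $x$ and $\gamma$ are independent with laws $\mu$ and $\nu$. Both marginals of $\kappa$ equal $\mu$. Call $v\in L^{2}(Y)$ a \emph{partial unit field} if $\|v_{x}\|\in\{0,1\}$ for all $x$. For a fixed $\varepsilon\in(0,1)$, put
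\[\dom(v)=\{x:v_{x}\neq0\},\qquad\Bad(v)=\{(x,y)\in\cR:\|v_{x}-v_{y}\|>\varepsilon\}.\]

We will obtain partial unit fields by truncation. For a vector $a$ in a Hilbert space and $t>0$, let $\chi_{t}(a)=a/\|a\|$ if $\|a\|^{2}>t$, and $\chi_{t}(a)=0$ otherwise. Then
\begin{equation}\label{eq:layer}
\int_{0}^{\infty}\|\chi_{t}(a)-\chi_{t}(b)\|\,dt\leq2(\|a\|+\|b\|)\|a-b\|.
\end{equation}
This is clear if $a$ or $b$ is zero. Otherwise, say $\alpha=\|a\|\geq\beta=\|b\|$, and let $d=\|a/\alpha-b/\beta\|$. The integral equals $(\alpha+\beta)(\alpha-\beta)+\beta^{2}d$. Both $\alpha-\beta$ and $\beta d$ are at most $\|a-b\|$, because $\|a-b\|^{2}=(\alpha-\beta)^{2}+\alpha\beta d^{2}$.

\begin{lem}\label{lem:local}
Assume Theorem \ref{thm:main} (\ref{i:aiv}). If $\mu(B)>0$, there is a partial unit field $w$ with $\dom(w)\subseteq B$ and
\[\kappa\big(\Bad(w)\cap(B\times B)\big)<\varepsilon\,\mu(\dom(w)).\]
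In particular, $\mu(\dom(w))>0$.
\end{lem}

\begin{proof}
Take an invariant set $E\subseteq\bigcup_{j=1}^{k}\theta_{j}B$ as in Lemma \ref{lem:cover}, and let $0<\delta<\varepsilon^{2}/(16k^{2})$. By hypothesis and (\ref{eq:fiber}), there is a unit vector $\xi\in L^{2}(Y_{E})$ with
\[\max_{j}\|\lambda(\theta_{j})\xi-\xi\|_{2}\leq\delta,\qquad\int\|\xi_{x}-\xi_{y}\|^{2}\,d\kappa=\sum_{\gamma\in\Gamma}\nu(\gamma)\|\lambda(\gamma)\xi-\xi\|_{2}^{2}\leq\delta^{2}.\]
(The terms of the series are at most $4\nu(\gamma)$, so only finitely many need to be controlled.) Then
\[1\leq\sum_{j}\|1_{\theta_{j}B}\,\xi\|_{2}\leq\sum_{j}\big(\|1_{\theta_{j}B}\,\lambda(\theta_{j})\xi\|_{2}+\delta\big)=k\big(\|1_{B}\xi\|_{2}+\delta\big),\]
so $\|1_{B}\xi\|_{2}\geq1/(2k)$. Define partial unit fields by $w^{t}_{x}=1_{B}(x)\chi_{t}(\xi_{x})$. We have
\[\int_{0}^{\infty}\mu(\dom(w^{t}))\,dt=\|1_{B}\xi\|_{2}^{2}\geq\frac{1}{4k^{2}}.\]
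On the other hand, Markov's inequality, (\ref{eq:layer}) and Cauchy--Schwarz give
\[\int_{0}^{\infty}\kappa\big(\Bad(w^{t})\cap(B\times B)\big)\,dt\leq\frac{2}{\varepsilon}\int(\|\xi_{x}\|+\|\xi_{y}\|)\|\xi_{x}-\xi_{y}\|\,d\kappa\leq\frac{4\delta}{\varepsilon}<\frac{\varepsilon}{4k^{2}}.\]
So $w=w^{t}$ works for some $t$.
\end{proof}

\begin{prop}\label{prop:exhaust}
In Theorem \ref{thm:main}, condition (\ref{i:aiv}) implies condition (\ref{i:ptwise}).
\end{prop}

\begin{proof}
Call a partial unit field $v$ \emph{admissible} if $\kappa(\Bad(v))\leq\varepsilon\mu(\dom(v))$. Say that $v'$ \emph{extends} $v$ if the two agree over $\dom(v)$. Start with $v^{0}=0$, and let $v^{n+1}$ be an admissible extension of $v^{n}$ whose domain has measure within $2^{-n}$ of the supremum over all such extensions. For each $x$ the sequence $v^{n}_{x}$ is eventually constant, and the limit $v$ is admissible by Fatou's lemma. An admissible extension of $v$ extends every $v^{n}$, so its domain has measure at most $\mu(\dom(v))$.

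Suppose that $B=X\setminus\dom(v)$ has positive measure, and take $w$ from Lemma \ref{lem:local}. A pair $(x,y)\in\cR$ with exactly one point in $\dom(v)$ has $\|v_{x}-v_{y}\|=1$, so it already belongs to $\Bad(v)$. Hence
\[\Bad(v+w)\subseteq\Bad(v)\cup\big(\Bad(w)\cap(B\times B)\big).\]
So $v+w$ is an admissible extension of $v$ whose domain has larger measure, a contradiction. Thus $v$ is a unit field with $\kappa(\Bad(v))\leq\varepsilon$.

Let $\xi^{(n)}$ be the field obtained for $\varepsilon=2^{-n}$, $n\geq1$. By Borel--Cantelli, $\|\xi^{(n)}_{x}-\xi^{(n)}_{y}\|\to0$ for $\kappa$-almost every $(x,y)$. As $\nu$ has full support, this holds for almost every $x$ and all $y\in\Gamma x=[x]_{\cR}$.
\end{proof}

\section{Hypertraces on the basic construction}\label{sec:vna}

\subsection{Background on von Neumann algebras}
Give $\cR$ the measure obtained by integrating counting measure on the fibers against $\mu$. The von Neumann algebra $M=L(\cR)$ of \cite[Part II]{FM} is generated by the following operators on $L^{2}(\cR)$:
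\[(a\eta)(x,y)=a(x)\eta(x,y),\qquad(u_{\gamma}\eta)(x,y)=\eta(\gamma^{-1}x,y),\qquad a\in L^{\infty}(X),\ \gamma\in[\cR].\]
Its trace is $\tau(b)=\ip{b1_{\Delta},1_{\Delta}}$, where $\Delta$ is the diagonal. We write $\|b\|_{2}=\tau(b^{*}b)^{1/2}$ and identify $L^{2}(M,\tau)$ with $L^{2}(\cR)$ by $b\mapsto b1_{\Delta}$. The subalgebra $N=L(\cS)$ is generated by $L^{\infty}(X)$ and the $u_{\gamma}$ with $\gamma\in[\cS]$.

The vector $au_{\gamma}1_{\Delta}$ is the function $a(x)1_{x=\gamma y}$. So if $\Gamma$ generates $\cR$, then the elements $au_{\gamma}$ with $\gamma\in\Gamma$ span a $\|\cdot\|_{2}$-dense subspace of $M$. In the same way $L^{2}(N)=L^{2}(\cS)$. The Jones projection $e$ onto $L^{2}(N)$ is therefore multiplication by $1_{\cS}$.

The \emph{basic construction} $\ip{M,e}$ is the von Neumann algebra generated by $M$ and $e$. As for any inclusion of tracial von Neumann algebras, it has a faithful, normal, semifinite trace $\Tr$ satisfying
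\begin{equation}\label{eq:Tr}
\Tr(beb')=\tau(bb')\qquad\text{for }b,b'\in M,
\end{equation}
see \cite[Chapter 4]{SS}. Following \cite{Popa,MP}, $N$ is \emph{coamenable} in $M$ if there is a \emph{hypertrace}: a state $\varphi$ on $\ip{M,e}$ with $\varphi|_{M}=\tau$ and $\varphi(bT)=\varphi(Tb)$ for all $b\in M$ and $T\in\ip{M,e}$.

\subsection{Functions on $\cR/\cS$ as densities}
Let $f\in L^{\infty}(Y)$ act on $L^{2}(\cR)$ as multiplication by $f(x,[y]_{\cS})$. This is well defined, since a null function on $Y$ vanishes on almost every fiber. It gives a unital $*$-representation which extends that of $L^{\infty}(X)$, and directly from the definitions,
\begin{equation}\label{eq:cov}
u_{\gamma}fu_{\gamma}^{*}=\lambda(\gamma)f,\qquad 1_{D}=e.
\end{equation}

\begin{lem}\label{lem:density}
Every $f\in L^{\infty}(Y)$ belongs to $\ip{M,e}$. If $f\geq0$ and $\Sigma f$ is bounded, then $\Tr(f)=\int f\,d\mu_{Y}$ and $\Tr(fb)=\tau((\Sigma f)b)$ for all $b\in M$.
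\end{lem}

\begin{proof}
We may assume that $f\geq0$. By (\ref{eq:sheets}) and (\ref{eq:cov}), $f=\sum_{k}a_{k}u_{\gamma_{k}}eu_{\gamma_{k}}^{*}$, a strongly convergent sum of positive operators. So $f\in\ip{M,e}$. If $\Sigma f$ is bounded and $b\in M$, then normality and (\ref{eq:Tr}) give
\[\Tr(b^{*}fb)=\sum_{k}\tau(b^{*}a_{k}b)=\tau(b^{*}(\Sigma f)b).\]
Taking $b=1$ shows that $\Tr(f)=\int f\,d\mu_{Y}<\infty$. The display now reads $\Tr(fbb^{*})=\tau((\Sigma f)bb^{*})$, and the elements $bb^{*}$ span $M$.
\end{proof}

\begin{prop}\label{prop:hypertrace}
In Theorem \ref{thm:main}, condition (\ref{i:group}) implies condition (\ref{i:vna}).
\end{prop}

\begin{proof}
Let $f_{n}=|\xi^{(n)}|^{2}$, so that $0\leq f_{n}\leq1$ and $\Sigma f_{n}=1$. By Lemma \ref{lem:density}, $\varphi_{n}(T)=\Tr(f_{n}T)$ is a state on $\ip{M,e}$ extending $\tau$. For $a\in L^{\infty}(X)$ we have $\varphi_{n}(aT)=\varphi_{n}(Ta)$, since $a$ commutes with $f_{n}$. For $\gamma\in\Gamma$, the same lemma together with (\ref{eq:cov}) and (\ref{eq:square}) gives
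\[|\varphi_{n}(u_{\gamma}^{*}Tu_{\gamma})-\varphi_{n}(T)|\leq\|T\|\Tr\big(|\lambda(\gamma)f_{n}-f_{n}|\big)\leq2\|T\|\,\|\lambda(\gamma)\xi^{(n)}-\xi^{(n)}\|_{2}\to0.\]
Let $\varphi$ be a weak$^{*}$ cluster point of $(\varphi_{n})_{n}$. Then $\varphi|_{M}=\tau$, and $\varphi(bT)=\varphi(Tb)$ whenever $b=au_{\gamma}$ with $a\in L^{\infty}(X)$ and $\gamma\in\Gamma$. We finish by the usual density argument, which is also used in \cite{Hayes}. Since $\varphi|_{M}=\tau$, Cauchy--Schwarz bounds both $|\varphi(bT)|$ and $|\varphi(Tb)|$ by $\|b\|_{2}\|T\|$ for $b\in M$. The identity therefore extends to all $b\in M$.
\end{proof}

\section{Equivalent forms of coamenability}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(\ref{i:vna}) implies (\ref{i:rho}): By Lemma \ref{lem:density} and (\ref{eq:cov}), a hypertrace restricts to an invariant mean $m$ on $L^{\infty}(Y)$, and $m(1_{E})=\tau(1_{E})=\mu(E)>0$. Apply Proposition \ref{prop:green}.

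(\ref{i:rho}) implies (\ref{i:aiv}): Given a finite $F\subseteq[\cR]$, choose a symmetric $\nu$ whose support is a countable generating group containing $F$. Apply both parts of Proposition \ref{prop:kesten}.

(\ref{i:aiv}) implies (\ref{i:ptwise}): This is Proposition \ref{prop:exhaust}.

(\ref{i:ptwise}) implies (\ref{i:group}): By (\ref{eq:fiber}) and dominated convergence, $\|\lambda(\gamma)\xi^{(n)}-\xi^{(n)}\|_{2}\to0$ for every $\gamma\in[\cR]$. The same then holds for the unit vectors $\mu(E)^{-1/2}1_{E}\xi^{(n)}\in L^{2}(Y_{E})$, which gives the sequential form of (\ref{i:aiv}) as well.

(\ref{i:group}) implies (\ref{i:vna}): This is Proposition \ref{prop:hypertrace}.
\end{proof}

The remaining conditions of \cite[Theorem 3.5]{Hayes} now follow by standard manipulations.

\begin{cor}\label{cor:more}
Each of the following is equivalent to the conditions of Theorem \ref{thm:main}. Here $E$ ranges over the $\cR$-invariant sets of positive measure.
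\begin{enumerate}[(a)]
\item\label{c:global} There is a positive, $[\cR]$-equivariant linear map $\Phi\colon L^{\infty}(Y)\to L^{\infty}(X)$ which is the identity on $L^{\infty}(X)$.
\item\label{c:mean} There is an invariant mean which restricts to $\int\cdot\,d\mu$ on $L^{\infty}(X)$.
\item\label{c:reiter1} Condition (\ref{i:ptwise}) holds with fields of probability vectors and $\ell^{1}$-norms.
\item\label{c:reiter2} Condition (\ref{i:group}) holds with fields of probability vectors and the $L^{1}$-norm.
\item\label{c:norm} $\|\lambda_{E}(\nu)\|=1$ for every $E$ and every symmetric, countably supported $\nu\in\Prob([\cR])$.
\item\label{c:folner} For every $E$, finite $F\subseteq[\cR]$ and $\varepsilon>0$, there is a set $A\subseteq Y_{E}$ of finite measure with $\sum_{\gamma\in F}\mu_{Y}(\gamma A\triangle A)<\varepsilon\mu_{Y}(A)$.
\end{enumerate}
\end{cor}

\begin{proof}
(\ref{c:global}) and (\ref{c:mean}): Given (\ref{i:ptwise}), set $\Phi_{n}(f)=\Sigma(f|\xi^{(n)}|^{2})$. These are positive contractions which fix $L^{\infty}(X)$, and by (\ref{eq:square}),
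\[|\Phi_{n}(f\circ\gamma)(x)-\Phi_{n}(f)(\gamma x)|\leq2\|f\|_{\infty}\|\xi^{(n)}_{x}-\xi^{(n)}_{\gamma x}\|.\]
The right side tends to $0$ boundedly almost everywhere. So the weak$^{*}$ limit $\Phi(f)$ of $\Phi_{n}(f)$ along a fixed free ultrafilter satisfies (\ref{c:global}). Integrating $\Phi$ against $\mu$ gives (\ref{c:mean}), and (\ref{c:mean}) implies (\ref{i:rho}) by Proposition \ref{prop:green}.

(\ref{c:reiter1}) and (\ref{c:reiter2}): Pass from $\xi$ to $|\xi|^{2}$ using (\ref{eq:square}), and from $f$ to $\sqrt{f}$ using $|\sqrt{s}-\sqrt{t}|^{2}\leq|s-t|$.

(\ref{c:norm}): This is immediate from (\ref{i:aiv}), and it implies (\ref{i:aiv}) by Proposition \ref{prop:kesten}.

(\ref{c:folner}): Normalized indicator functions show that (\ref{c:folner}) implies (\ref{i:aiv}). Conversely, (\ref{i:aiv}) and (\ref{eq:square}) give a probability density $f$ on $Y_{E}$ with $\sum_{\gamma\in F}\|\lambda(\gamma)f-f\|_{1}<\varepsilon$. For $A_{t}=\{f>t\}$ this says that
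\[\int_{0}^{\infty}\sum_{\gamma\in F}\mu_{Y}(\gamma A_{t}\triangle A_{t})\,dt<\varepsilon\int_{0}^{\infty}\mu_{Y}(A_{t})\,dt,\]
so $A=A_{t}$ works for some $t>0$.
\end{proof}

\end{document}
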